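\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hb}{\mathcal{H}^{\beta}_{\infty}}
\newcommand{\Rc}{{\rm cap}_{\alpha,s}}

\title{A Short Proof of the Capacitary Maximal Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Ooi, and Spector proved that the maximal function
\begin{align*}
\M_Cf(x):= \sup_{r>0} \frac{1}{C(B(x,r))} \int_{B(x,r)} |f|\;dC
\end{align*}
is of weak-type $(1,1)$ and of strong-type $(p,p)$, $1<p\leq\infty$, when $C$ is a Hausdorff content or a Riesz capacity. We give one short proof for both families and all exponents, using only the definition of $C$ and the Vitali covering lemma. It needs no dyadic content, packing lemma, capacitary strong-type inequality, or interpolation theorem. For the Hausdorff content, the resulting constants do not depend on the ambient dimension.
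\end{abstract}

\maketitle

\section{Introduction}

The Hardy-Littlewood maximal function of $f\in L^1_{loc}(\R^n)$ is
\begin{align*}
\M f(x):=\sup_{r>0}\frac{1}{|B(x,r)|}\int_{B(x,r)}|f(y)|\;dy,
\end{align*}
where $B(x,r)$ is the open ball with center $x$ and radius $r$. Its weak-type $(1,1)$ and strong-type $(p,p)$ bounds both follow from the inequality
\begin{align}\label{wiener}
|\{\M f>2t\}|\leq \frac{5^n}{t}\int_{\{|f|>t\}}|f|\;dx,
\end{align}
which goes back to N.~Wiener \cite{W}, see \cite[Chapter I, \S 1]{S}. One proves \eqref{wiener} by selecting disjoint balls on which the average of $|f|$ is large and adding the integrals over these balls. The purpose of this paper is to show that one elementary lemma makes the same proof work for capacities, even though their integrals are not additive over disjoint balls.

We consider two families of set functions. For $\beta\in(0,n]$, the Hausdorff content of $E\subset\R^n$ is
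\begin{align*}
\Hb(E):=\inf\Big\{\sum_i\omega_\beta r_i^\beta : E\subset\bigcup_i B(x_i,r_i)\Big\},
\end{align*}
where the covers are at most countable and $\omega_\beta:=\pi^{\beta/2}/\Gamma(\beta/2+1)$. For $\alpha\in(0,n)$, let $I_\alpha(x):=\gamma(\alpha)^{-1}|x|^{\alpha-n}$ be the Riesz kernel, whose normalization $\gamma(\alpha)>0$ plays no role here. Call a measurable $\varphi\geq0$ \emph{admissible} for $E$ if $I_\alpha\ast\varphi\geq1$ on $E$. For $1<s<n/\alpha$, the Riesz capacity of $E$ is
\begin{align*}
\Rc(E):=\inf\big\{\|\varphi\|_{L^s(\R^n)}^s : \varphi \text{ is admissible for } E\big\}.
\end{align*}
With $C$ either of these set functions, the Choquet integral of an arbitrary function $g:\R^n\to[0,\infty]$ over a set $\Omega$ is
\begin{align*}
\int_\Omega g\;dC:=\int_0^\infty C(\Omega\cap\{g>\lambda\})\;d\lambda.
\end{align*}

Bounds for $\M$ with respect to these integrals were obtained by D.R.~Adams \cite{A1} and by J.~Orobitg and J.~Verdera \cite{OV} for $\Hb$, and by K.H.~Ooi and N.C.~Phuc \cite{OP} for $\Rc$. Y.-W.~Chen, K.H.~Ooi, and D.~Spector \cite{COS} showed that these results, as well as refined Lebesgue differentiation theorems, follow from estimates for the capacitary maximal function
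\begin{align*}
\M_Cf(x):= \sup_{r>0} \frac{1}{C(B(x,r))} \int_{B(x,r)} |f|\;dC.
\end{align*}
Their main results \cite[Theorems 1.2 and 1.6]{COS}, which extend a weak-type estimate of Adams for the Newtonian capacity \cite{A2}, are contained in

\begin{theorem}[Chen-Ooi-Spector]\label{main}
Let $C=\Hb$ with $\beta\in(0,n]$, or let $C=\Rc$ with $\alpha\in(0,n)$ and $1<s<n/\alpha$. There is a constant $A$, depending only on $\beta$ in the first case and only on $n,\alpha,s$ in the second, such that the following hold for every $f:\R^n\to[-\infty,\infty]$.
\begin{itemize}
\item[(i)] For $1<p<\infty$, with $\zeta(p):=\sum_{k\geq1}k^{-p}$,
\begin{align*}
\int_{\R^n}(\M_Cf)^p\;dC\leq 2^p\zeta(p)A\int_{\R^n}|f|^p\;dC.
\end{align*}
\item[(ii)] For every $t>0$,
\begin{align*}
C(\{\M_Cf>t\})\leq\frac{2A}{t}\int_{\R^n}|f|\;dC.
\end{align*}
\end{itemize}
\end{theorem}

\noindent
The constants are those given by the proof below. No measurability or quasicontinuity of $f$ is required, and a function defined only outside a set of zero capacity may be extended arbitrarily. The case $p=\infty$ is immediate from the definitions: if $C(\{|f|>L\})=0$, then $\M_Cf\leq L$ everywhere.

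The earlier proofs treat the two families by different methods. For $\Hb$, the argument in \cite{COS} passes to a strongly subadditive dyadic content, compares the level sets of $\M_C$ with those of a dyadic maximal function, and applies the weak-type estimate of Chen and Spector \cite[Theorem 3.1]{CS}, which rests on a packing lemma of Mel'nikov. For $\Rc$, it majorizes $|f|$ by a function $(I_\alpha\ast\varphi)^s$ and applies the capacitary strong-type inequality \cite[Theorem 7.1.1]{AH}. In both cases (i) is then deduced from an interpolation lemma. The packing method has since been extended to general contents by R.~Basak, Y.-W.~Chen, P.~Roychowdhury, and D.~Spector \cite{BCRS}, and to weighted contents by L.~Huang, Y.~Zhang, and C.~Zhuo \cite{HZZ}. As observed in \cite{BCRS}, the packing assumption made there fails for the Riesz capacities.

We instead prove directly the following analogue of \eqref{wiener}, from which each part of Theorem \ref{main} follows by a short computation.

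\begin{theorem}\label{distribution}
With $C$, $A$, and $f$ as in Theorem \ref{main}, one has for every $t>0$
\begin{align}\label{key}
C(\{\M_Cf>2t\})\leq A\sum_{k=1}^\infty C(\{|f|>kt\}).
\end{align}
\end{theorem}

The idea is that, for centers $x$ outside a set of capacity $O(C(E))$, the quantity $C(E\cap B(x,r))$ is at most $\mu(B(x,2r))$, where $\mu$ is a single \emph{measure} of mass $O(C(E))$. This is Lemma \ref{localization}, and the measure is read off from any nearly optimal competitor in the definition of $C(E)$. Adding the measures attached to the level sets of $f$ restores the additivity that Wiener's proof requires.

Several ingredients are borrowed. Nearly optimal competitors for the level sets of $f$ are used in \cite{OV} and in \cite[Lemma 3.1]{COS}, and the removal of doubled balls is the familiar device of Calder\'on and Zygmund. The closest earlier argument is \cite[Lemma 3.2]{COS}, itself modeled on \cite[Lemma 6.2.2]{AH}, from which we take the splitting of a potential into near and far parts. The covering step, which also appears there, is the standard estimate for the fractional maximal function of a measure, see e.g.~\cite{BZ}. What differs here is that each level set is localized \emph{before} the levels are summed. We therefore never estimate the Choquet integral of a sum or of a potential, which is why sublinearity and the capacitary strong-type inequality are not needed.

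\section{Preliminaries}\label{preliminaries}

From now on $C$ is as in Theorem \ref{main}. We set
\begin{align*}
d&:=\beta, & K&:=2^\beta &&\text{if } C=\Hb,\\
d&:=n-\alpha s, & K&:=2^{(n-\alpha+1)s} &&\text{if } C=\Rc,
\end{align*}
and prove the theorems with $A:=(1+10^d)K$.

It is standard that $C$ is monotone and countably subadditive, and that
\begin{align}\label{balls}
C(B(x,r))=\kappa r^d \quad\text{for a constant } \kappa\in(0,\infty).
\end{align}
For completeness we recall the reasons. Subadditivity follows by taking the union of covers, or the supremum of admissible functions. For $\Hb$, \eqref{balls} holds with $\kappa=\omega_\beta$, since comparing volumes gives $r^n\leq\sum_i r_i^n\leq(\sum_ir_i^\beta)^{n/\beta}$ for any cover of $B(x,r)$. For $\Rc$, it follows by translation and dilation, with $\kappa=\Rc(B)$ and $B=B(0,1)$. Here $\kappa<\infty$ because a multiple of $\chi_B$ is admissible for $B$. Moreover $\kappa>0$, because any admissible $\varphi$ satisfies $|B|\leq\int_BI_\alpha\ast\varphi\leq\|\varphi\|_{L^s}\|I_\alpha\ast\chi_B\|_{L^{s/(s-1)}}$, and the last norm is finite when $\alpha s<n$.

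The only result we quote is the Vitali covering lemma \cite[Theorem 1.2]{H}: \emph{any family of balls in $\R^n$ with bounded radii has an at most countable, pairwise disjoint subfamily whose concentric five-fold dilates cover the union of the family.}

The following lemma is our substitute for additivity.

\begin{lemma}\label{localization}
Let $E\subset\R^n$ and $C(E)<m<\infty$. Then there are a set $E^*\subset\R^n$ and a Borel measure $\mu$ such that $C(E^*)\leq Km$, $\mu(\R^n)\leq Km$, and
\begin{align}\label{local}
C(E\cap B(x,r))\leq\mu(B(x,2r))\quad\text{for all } x\notin E^* \text{ and } r>0.
\end{align}
\end{lemma}

\begin{proof}
\emph{The case $C=\Hb$.} Cover $E$ by balls $B(x_i,r_i)$ with $\sum_i\omega_\beta r_i^\beta<m$, and put
\begin{align*}
E^*:=\bigcup_iB(x_i,2r_i),\qquad \mu:=\sum_i\omega_\beta r_i^\beta\,\delta_{x_i}.
\end{align*}
Then $C(E^*)\leq2^\beta m$ and $\mu(\R^n)\leq m$. If $x\notin E^*$ and $B(x_i,r_i)$ meets $B(x,r)$, then
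\begin{align*}
2r_i\leq|x-x_i|<r+r_i,
\end{align*}
so that $r_i<r$ and $x_i\in B(x,2r)$. Thus $E\cap B(x,r)$ is covered by those $B(x_i,r_i)$ whose centers lie in $B(x,2r)$, which gives \eqref{local}.

\emph{The case $C=\Rc$.} Take $\varphi$ admissible for $E$ with $\|\varphi\|_{L^s(\R^n)}^s<m$, and put
\begin{align*}
E^*:=\{2^{n-\alpha+1}I_\alpha\ast\varphi>1\},\qquad d\mu:=(2\varphi)^s\,dz.
\end{align*}
Then $C(E^*)\leq Km$, as $2^{n-\alpha+1}\varphi$ is admissible for $E^*$, and $\mu(\R^n)\leq2^sm\leq Km$. Let $x\notin E^*$ and $y\in E\cap B(x,r)$. For $z\notin B(x,2r)$ we have $|y-z|\geq|x-z|/2$, and hence
\begin{align*}
\int_{\R^n\setminus B(x,2r)}I_\alpha(y-z)\varphi(z)\;dz\leq2^{n-\alpha}I_\alpha\ast\varphi(x)\leq\frac12.
\end{align*}
Since $I_\alpha\ast\varphi(y)\geq1$, the integral over $B(x,2r)$ is at least $1/2$. Thus $2\varphi\chi_{B(x,2r)}$ is admissible for $E\cap B(x,r)$, which gives \eqref{local}.
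\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{distribution}]
Let $E_k:=\{|f|>kt\}$ for $k\geq1$. We may assume that $S:=\sum_kC(E_k)$ is finite. Given $\varepsilon>0$, apply Lemma \ref{localization} to $E_k$ with $m=C(E_k)+2^{-k}\varepsilon$ to obtain $E_k^*$ and $\mu_k$. The set $G:=\bigcup_kE_k^*$ and the measure $\mu:=\sum_k\mu_k$ satisfy
\begin{align}\label{sizes}
C(G)\leq K(S+\varepsilon),\qquad\mu(\R^n)\leq K(S+\varepsilon).
\end{align}
Let $x\notin G$ and $r>0$. Splitting the $\lambda$-integral that defines the Choquet integral at $t,2t,3t,\dots$, and using monotonicity and \eqref{local}, we find
\begin{align*}
\int_{B(x,r)}|f|\;dC&\leq t\,C(B(x,r))+t\sum_{k=1}^\infty C(E_k\cap B(x,r))\\
&\leq t\,C(B(x,r))+t\,\mu(B(x,2r)).
\end{align*}
Therefore, for each $x\in F:=\{\M_Cf>2t\}\setminus G$ there is $r_x>0$ with
\begin{align*}
C(B(x,r_x))<\mu(B(x,2r_x)).
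\end{align*}
These radii are bounded, by \eqref{balls} and the finiteness of $\mu$. The Vitali covering lemma gives points $x_j\in F$ such that the balls $B(x_j,2r_{x_j})$ are disjoint and the balls $B(x_j,10r_{x_j})$ cover $F$. By subadditivity and \eqref{balls},
\begin{align*}
C(F)\leq10^d\sum_jC(B(x_j,r_{x_j}))\leq10^d\sum_j\mu(B(x_j,2r_{x_j}))\leq10^d\mu(\R^n).
\end{align*}
Together with \eqref{sizes}, this yields
\begin{align*}
C(\{\M_Cf>2t\})\leq C(G)+C(F)\leq(1+10^d)K(S+\varepsilon),
\end{align*}
and \eqref{key} follows on letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\lambda\mapsto C(\{|f|>\lambda\})$ is non-increasing, \eqref{key} gives
\begin{align*}
C(\{\M_Cf>2t\})\leq\frac{A}{t}\sum_{k=1}^\infty\int_{(k-1)t}^{kt}C(\{|f|>\lambda\})\;d\lambda=\frac{A}{t}\int_{\R^n}|f|\;dC,
\end{align*}
and replacing $t$ by $t/2$ we obtain (ii).

For (i), the substitution $\lambda=(at)^p$ shows that for $g\geq0$ and $a>0$,
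\begin{align*}
\int_0^\infty pt^{p-1}C(\{g>at\})\;dt=a^{-p}\int_{\R^n}g^p\;dC.
\end{align*}
Multiplying \eqref{key} by $pt^{p-1}$ and integrating term by term over $(0,\infty)$, we conclude that
\[
2^{-p}\int_{\R^n}(\M_Cf)^p\;dC\leq A\sum_{k=1}^\infty k^{-p}\int_{\R^n}|f|^p\;dC. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} D.R. Adams, \emph{A note on Choquet integrals with respect to Hausdorff capacity}, Function Spaces and Applications (Lund, 1986), Lecture Notes in Math., vol.~1302, Springer, Berlin, 1988, 115--124.

\bibitem{A2} D.R. Adams, \emph{Weighted capacity and the Choquet integral}, Proc. Amer. Math. Soc. \textbf{102} (1988), 879--887.

\bibitem{AH} D.R. Adams and L.I. Hedberg, \emph{Function Spaces and Potential Theory}, Grundlehren Math. Wiss., vol.~314, Springer, Berlin, 1996.

\bibitem{BZ} T. Bagby and W.P. Ziemer, \emph{Pointwise differentiability and absolute continuity}, Trans. Amer. Math. Soc. \textbf{191} (1974), 129--148.

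\bibitem{BCRS} R. Basak, Y.-W.B. Chen, P. Roychowdhury, and D. Spector, \emph{The capacitary John-Nirenberg inequality revisited}, arXiv:2501.11412.

\bibitem{COS} Y.-W.B. Chen, K.H. Ooi, and D. Spector, \emph{Capacitary maximal inequalities and applications}, J. Funct. Anal. \textbf{286} (2024). Numbering as in arXiv:2305.19046.

\bibitem{CS} Y.-W.B. Chen and D. Spector, \emph{On functions of bounded $\beta$-dimensional mean oscillation}, arXiv:2207.06979.

\bibitem{H} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Universitext, Springer, New York, 2001.

\bibitem{HZZ} L. Huang, Y. Zhang, and C. Zhuo, \emph{Hausdorff content $A_p$ weights: weighted maximal inequalities and fundamental structural properties}, arXiv:2509.23839.

\bibitem{OP} K.H. Ooi and N.C. Phuc, \emph{The Hardy-Littlewood maximal function, Choquet integrals, and embeddings of Sobolev type}, Math. Ann. \textbf{382} (2022), 1865--1879.

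\bibitem{OV} J. Orobitg and J. Verdera, \emph{Choquet integrals, Hausdorff content and the Hardy-Littlewood maximal operator}, Bull. London Math. Soc. \textbf{30} (1998), 145--150.

\bibitem{S} E.M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, NJ, 1970.

\bibitem{W} N. Wiener, \emph{The ergodic theorem}, Duke Math. J. \textbf{5} (1939), 1--18.

\end{thebibliography}

\end{document}
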